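\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

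\title{Kempf vanishing for cyclotomic $q$-Schur algebras and resolutions of Specht modules for Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the quantised form of Woodcock's theorem to cyclotomic $q$-Schur algebras, over any commutative ring and for all cyclotomic parameters. We determine exactly which multipartitions give rank-one modules that are acyclic for induction from the Borel subalgebra, and for the others we find the first degree in which acyclicity fails. It follows that every Specht module for an Ariki-Koike algebra has an explicit finite resolution by permutation modules. In level one this is the complex of Boltje and Maisch.
\end{abstract}

\section{Introduction}

In~\cite{DSY} Donkin, Santana and Yudin proved that the rank-one module attached to a partition is acyclic for induction from a quantised Borel-Schur algebra to the $q$-Schur algebra. By inducing its bar resolution they obtained projective resolutions of Weyl modules, and deduced the exactness of the complexes of Boltje and Maisch~\cite{BM}. This exactness is also the subject of~\cite{DLL}. The case $q=1$ is due to Woodcock~\cite{Wo} and to Santana and Yudin~\cite{SY}, who thereby settled a conjecture of Boltje and Hartmann~\cite{BH}. All these results concern the Hecke algebra of the symmetric group, which is the Ariki-Koike algebra of level one. Here we treat every level.

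Fix positive integers $r$, $m$ and $n_1,\dots,n_m$, and put $N=n_1+\dots+n_m$. Let $R$ be a non-zero commutative ring, $q$ a unit of $R$, and $Q_1,\dots,Q_m$ any elements of $R$. Let $\Lambda$ be the set of compositions of $r$ with $N$ non-negative entries. We cut $\lambda\in\Lambda$ into consecutive components $\lambda^{(1)},\dots,\lambda^{(m)}$ having $n_1,\dots,n_m$ entries. If every component is weakly decreasing then $\lambda$ is a \emph{multipartition}. Dipper, James and Mathas~\cite{DJM} attach to each $\mu\in\Lambda$ a permutation module $M^\mu$ for the Ariki-Koike algebra $\cH$. The cyclotomic $q$-Schur algebra is
\[
\cS=\End_{\cH}(\cM),\qquad\text{where }\cM=\bigoplus_{\mu\in\Lambda}M^\mu .
\]
It contains a copy of the ordinary negative Borel-Schur algebra $S^-=S^-(N,r)$, as was found by Du and Rui~\cite{DR}. Each $\lambda\in\Lambda$ gives a right $S^-$-module $R_\lambda$ of rank one. Tensoring its bar resolution with $\cS$ gives a finite complex $C(\lambda,\cS)$ of projective $\cS$-modules, and tensoring with $\cM$ gives a finite complex $C(\lambda,\cM)$ of sums of permutation modules.

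For $m>1$ a multipartition need not be a dominant weight of $GL_N$, and the action of $S^-$ on $\cS$ or $\cM$ does not extend to the $q$-Schur algebra. So the theorem of~\cite{DSY} does not apply. In fact acyclicity does not hold for all multipartitions, and we find its exact range. For a multipartition $\lambda\in\Lambda$, let $a_k$ be the last of the $n_k$ entries of $\lambda^{(k)}$, and let $b_k$ be the number of entries of $\lambda^{(k)}$ equal to $a_k$. Put
\begin{equation}\label{eq:b}
b(\lambda)=\min\{\,b_k \mid 1\le k<m,\ \ \lambda^{(k+1)}_1>a_k+b_k\,\},
\end{equation}
with $b(\lambda)=\infty$ if the set is empty. Our main result, Theorem~\ref{thm:main}, says that for $X=\cS$ and for $X=\cM$ we have
\[
\Tor_i^{S^-}(R_\lambda,X)=0\quad\text{for } 0<i<b(\lambda),
\]
and that $\Tor^{S^-}_{b(\lambda)}(R_\lambda,X)\neq0$ when $b(\lambda)$ is finite. Thus $R_\lambda$ is acyclic if and only if $b(\lambda)=\infty$, whatever the ring and the parameters. For $m=1$ the set in~\eqref{eq:b} is empty, and we recover \cite[Theorem~8.3]{DSY}, which is equivalent to Theorem~8.4 there.

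We then show, in Theorem~\ref{thm:res}, that $C(\lambda,\cS)$ resolves the Weyl module, and $C(\lambda,\cM)$ the Specht module, if and only if
\begin{equation}\label{eq:range}
n_k\ \ge\ \ell(\lambda^{(k)})+\lambda^{(k+1)}_1\qquad\text{for all } 1\le k<m ,
\end{equation}
where $\ell$ counts non-zero parts. This holds for every multipartition under the customary assumption $n_k\ge r$. Since $\cH$ does not depend on the $n_k$, we obtain a resolution of every Specht module.

Our methods also apply to weights that are not multipartitions. Write $[d]=1+q+\dots+q^{d-1}$ and $[d]!=[1]\cdots[d]$, with $[d]!=1$ for $d\le0$. If $[r-2]!$ is a unit then we describe all the groups $\Tor_i^{S^-}(R_\lambda,X)$, for every $\lambda\in\Lambda$ and all $Q_k$, in terms of Littlewood-Richardson coefficients. For arbitrary $q$ and $n_k\ge r$ we reduce the homology of $C(\lambda,\cM)$ to level one, Theorem~\ref{thm:levelone}. We do not compute the level one homology for non-partitions at small roots of unity. That is a form of the problem of line bundle cohomology on flag varieties.

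The proof has two parts. We show that a cyclotomic Weyl module, restricted to $S^-$, is a tensor product of Weyl modules for a nested chain of quantum general linear groups. We then compute the Borel cohomology of such a product by removing one factor at a time. For this we use the homological theory of~\cite{D96} and the comparison of extension groups in~\cite{DSY}. Closely related earlier work in higher level includes Wada's character formula for Weyl modules~\cite{Wa} and Corlett's cyclotomic kernel intersection theorem~\cite{Co}, which concerns the kernel of the map from $M^\lambda$ to the Specht module.

The paper is arranged as follows. Section~2 recalls the bar complex. Sections~3 and~4 contain the vanishing results over a field. Section~5 relates them to cyclotomic $q$-Schur algebras, and Section~6 passes to general rings. The resolutions are obtained in Section~7.

\section{The Borel-Schur algebra and the bar complex}

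Let $\cH_0$ be the Hecke algebra of $\Sigma_r$ over $R$, with basis $T_w$ and generators $T_p=T_{s_p}$ satisfying $(T_p-q)(T_p+1)=0$. For a composition $\beta$ of $r$ put $x_\beta=\sum_{w\in\Sigma_\beta}T_w$. We write $\unrhd$ for the dominance order.

Let $E$ be free over $R$ with basis $e_1,\dots,e_N$. For a word $j=(j_1,\dots,j_r)$ put $e_j=e_{j_1}\otimes\dots\otimes e_{j_r}$, and let $\inv(j)$ be the number of inversions of $j$. As in~\cite{DD}, $\cH_0$ acts on $E^{\otimes r}$ by
\[
e_jT_p=\begin{cases} q\,e_{js_p},& j_p\le j_{p+1},\\ e_{js_p}+(q-1)e_j,& j_p>j_{p+1}.\end{cases}
\]
We identify $E^{\otimes r}$ with $\bigoplus_{\mu\in\Lambda}x_\mu\cH_0$, matching $x_\mu$ with $e_j$ for the weakly increasing word $j$ of content $\mu$.

Let $\sT$ be a $\beta$-tableau with weakly increasing rows and entries in $\{1,\dots,N\}$. Put $y_\sT=\sum_j q^{\inv(j)}e_j$, where $j$ runs over the row reading words of the tableaux row equivalent to $\sT$. If $\sT$ has content $\mu$ then $y_\sT$ is the sum of the $T_w$ over a $(\Sigma_\mu,\Sigma_\beta)$-double coset. These elements form a basis of
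\[
D^\beta E=\{v\in E^{\otimes r}\mid vT_p=qv\text{ for all }s_p\in\Sigma_\beta\}
=\bigoplus_{\mu\in\Lambda}(x_\mu\cH_0\cap\cH_0x_\beta).
\]
The $q$-Schur algebra $S(N,r)=\End_{\cH_0}(E^{\otimes r})$ has a basis $\xi_\sT$ indexed by such tableaux with shape in $\Lambda$. If $\sT$ has shape $\nu$ then $\xi_\sT$ sends $x_\nu$ to $y_\sT$ and kills the other summands. We write $\xi_\nu$ for the projection onto $x_\nu\cH_0$.

Order words entrywise. The negative Borel-Schur algebra $S^-$ consists of the $\xi\in S(N,r)$ such that, for every $j$, the vector $\xi e_j$ lies in the span of the $e_i$ with $i\ge j$. It has as a basis the $\xi_\sT$ with $\sT$ \emph{ascending}, meaning that each entry in row $a$ is at least $a$. To see this, it suffices to check that the defining condition for weakly increasing words implies it for all words. Now if $j_p<j_{p+1}$ then $\xi e_{js_p}=q^{-1}(\xi e_j)T_p$, and for $i\geq j$ each word occurring in $e_iT_p$ is $\ge js_p$. So induction on inversions applies.

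Hence $S^-=\bigoplus_\nu R\xi_\nu\oplus J$, where the ideal $J$ is spanned by the remaining basis elements, and $\xi_\mu J\xi_\nu=0$ unless $\mu\lhd\nu$. Let $R_\lambda$ be the rank-one module on which $\xi_\lambda$ acts as $1$, while $J$ and the other $\xi_\nu$ act as $0$. For a left $S^-$-module $X$ put $C_0(\lambda,X)=\xi_\lambda X$ and
\[
C_i(\lambda,X)=\bigoplus_{\lambda\lhd\nu^1\lhd\dots\lhd\nu^i}
\xi_\lambda J\xi_{\nu^1}\otimes\dots\otimes\xi_{\nu^{i-1}}J\xi_{\nu^i}\otimes\xi_{\nu^i}X ,
\]
with tensor products over $R$ and differential
\[
z_1\otimes\dots\otimes z_{i+1}\longmapsto\sum_{p=1}^i(-1)^{p-1}z_1\otimes\dots\otimes z_pz_{p+1}\otimes\dots\otimes z_{i+1}.
\]
This bounded complex is obtained by applying $-\otimes_{S^-}X$ to the normalised bar resolution of the right module $R_\lambda$. That resolution is projective, see~\cite{SY} and \cite[Section~8]{DSY}, so
\[
H_i(C(\lambda,X))=\Tor_i^{S^-}(R_\lambda,X).
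\]

\section{Modules for quantum Borel subgroups}

In this section and the next, $R=\K$ is a field and modules are finite dimensional. Let $G=G(N)$ be the quantum general linear group of~\cite{DD}, with coordinate elements $c_{hl}$. The Borel subgroup $B$ is defined by $c_{hl}=0$ for $h<l$. The minimal parabolic subgroup $P_i$ is defined by the same equations with $c_{i,i+1}=0$ omitted. The simple $B$-modules are the one dimensional modules $\K_\nu$, $\nu\in\zz^N$. We write $\ep_1,\dots,\ep_N$ for the standard basis of $\zz^N$. We use the following known results.

\begin{enumerate}
\item[(A)] Modules for $S(N,r)$ and $S^-$ are the polynomial modules of degree $r$ for $G$ and $B$ respectively, and $E^{\otimes r}$ is the tensor power of the natural module~\cite{DD}. Extension groups between polynomial $B$-modules are the same in the polynomial category as in the category of all $B$-modules \cite[Theorem~5.2 and Corollary~5.4]{DSY}.

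\item[(B)] If $\nu_{i+1}=\nu_i+1$ then $R^j\ind_B^{P_i}\K_\nu=0$ and $R^j\ind_B^G\K_\nu=0$ for all $j\geq0$. If $\nu$ is dominant then $R^j\ind_B^G\K_\nu=0$ for $j>0$, and $\nabla(\nu)=\ind_B^G\K_\nu$ has the Weyl character. For a $G$-module $V$ we have the tensor identity $R^j\ind_B^G(V\otimes Z)\cong V\otimes R^j\ind_B^GZ$. See \cite[Sections~1 and~3]{D96}.

\item[(C)] The dual of the Weyl module $\Delta(\beta)$ is $\nabla(-w_0\beta)$. A tensor product of two modules $\nabla(\nu)$ has a filtration by such modules. If $\K$ has characteristic zero and $q$ is transcendental then all $G$-modules are semisimple. See \cite[Section~4]{D96} and~\cite{D98}.
\end{enumerate}

By (A), for an $S^-$-module $X$ we have
\begin{equation}\label{eq:dual}
\Tor_i^{S^-}(\K_\lambda,X)^*\cong\Ext^i_B(X,\K_\lambda).
\end{equation}
After tensoring with a power of the determinant, (A) and the bar complex also give
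\begin{equation}\label{eq:order}
\Ext^i_B(\K_\eta,\K_\nu)\neq0\ \Longrightarrow\ \eta\unrhd\nu,\text{ with $\eta\ne\nu$ if $i>0$}.
\end{equation}
We shall use the adjunctions
\begin{align*}
\Ext^*_B(X,V\otimes Z)&\cong\Ext^*_B(V^*\otimes X,Z),\\
\Ext^*_B(X\otimes V,Z)&\cong\Ext^*_B(X,Z\otimes V^*).
\end{align*}
Combining the first of these with (B) and the spectral sequence for induction to $P_i$, we get
\begin{equation}\label{eq:wall}
\Ext^*_B(X,V\otimes\K_\nu)=0\quad\text{if $X,V$ are $P_i$-modules and $\nu_{i+1}=\nu_i+1$.}
\end{equation}

The next lemma is a variant of Demazure's argument~\cite{De}, compare \cite[Lemma~6.2]{DSY}. Extension groups of negative degree are zero.

\begin{lemma}\label{lem:rankone}
Let $X$ be a $P_i$-module and let $\mu\in\zz^N$ satisfy $c=\mu_{i+1}-\mu_i\ge1$.
\begin{enumerate}
\item[(i)] There is a $B$-module $Z$, with weights $\mu+h(\ep_i-\ep_{i+1})$ for $1\le h\le c-1$, such that $\Ext^j_B(X,\K_\mu)\cong\Ext^{j-1}_B(X,Z)$ for all $j$.
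\item[(ii)] If $c\ge2$ and $[c-2]!\neq0$ then, for all $j$,
\[
\Ext^j_B(X,\K_\mu)\cong\Ext^{j-1}_B(X,\K_{\mu+(c-1)(\ep_i-\ep_{i+1})}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $c=1$ we take $Z=0$, by~\eqref{eq:wall}. Assume $c\ge2$. Let $U$ be the $P_i$-subquotient of $E$ with basis $e_i,e_{i+1}$. The $T_p$ induce $P_i$-endomorphisms of $U^{\otimes d}$. Let $D^dU$ be the common kernel of the $T_p-q$, and let $\Sym^dU$ be the quotient by their images. The latter has the usual basis of commutative monomials. The former has the basis $y_{d,a}=\sum q^{\inv(j)}e_j$, $0\le a\le d$, where the sum is over the words with $a$ letters equal to $i$. For $d\ge1$ we have exact sequences of $B$-modules
\begin{gather}
0\to\K_{d\ep_{i+1}}\to D^dU\to D^{d-1}U\otimes\K_{\ep_i}\to0,\label{eq:D}\\
0\to\Sym^{d-1}U\otimes\K_{\ep_{i+1}}\to\Sym^dU\to\K_{d\ep_i}\to0.\label{eq:S}
\end{gather}
The surjection in~\eqref{eq:D} projects the last tensor factor onto $U/\K e_{i+1}$. It sends $y_{d,a}$ to $q^{d-a}y_{d-1,a-1}\otimes e_i$ for $a\geq1$. The injection in~\eqref{eq:S} is multiplication by $e_{i+1}$.

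Put $\nu=\mu-(c-1)\ep_{i+1}$, and tensor~\eqref{eq:D} for $d=c-1$ on the right with $\K_\nu$. By~\eqref{eq:wall}, $\Ext_B^*(X,-)$ vanishes on the middle term. This gives~(i), with $Z=D^{c-2}U\otimes\K_{\nu+\ep_i}$.

For $c=2$ this is also~(ii). In general, the natural map $D^dU\to\Sym^dU$ takes $y_{d,a}$ to a monomial times a Gaussian binomial coefficient, so it is bijective when $[d]!\ne0$. Thus in~(ii) we have $Z\cong\Sym^{c-2}U\otimes\K_{\nu+\ep_i}$. Now tensor~\eqref{eq:S} for $d=c-2$ with $\K_{\nu+\ep_i}$, and apply~\eqref{eq:wall} to the left hand term.
\end{proof}

\begin{lemma}\label{lem:string}
Suppose that $\mu_p=\dots=\mu_{p+b-1}=a$ and $\mu_{p+b}=a+c$, where $b\ge0$ and $c\ge1$. Let $X$ be a $B$-module that extends to each $P_i$ with $p\le i<p+b$. Then $\Ext^j_B(X,\K_\mu)=0$ for $j<b$. If $c\le b$ then this holds for all $j$.
\end{lemma}

\begin{proof}
There is nothing to prove if $b=0$. Otherwise apply Lemma~\ref{lem:rankone}(i) with $i=p+b-1$. Starting in position $p$, each weight of $Z$ has $b-1$ entries equal to $a$, followed by $a+h$ with $1\le h\le c-1$. Both statements follow by induction on $b$.
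\end{proof}

For the rest of this section we fix $0\le s<N$ and put $M=N-s$. We write $\cP_s$ for the class of $B$-modules that extend to each $P_i$ with $i>s$. This class is closed under tensor products and duals, and contains $\K_{(\mu,0)}$ for all $\mu\in\zz^s$.

Call a finite sequence $\sigma$ of non-negative integers \emph{regular} if the numbers $\sigma_p-p$ are distinct. In this case let $\sigma^+$ be the partition for which the $\sigma^+_p-p$ are the same numbers in decreasing order. Let $\iota(\sigma)$ be the number of pairs $p<p'$ with $\sigma_p-p<\sigma_{p'}-p'$.

\begin{lemma}\label{lem:bott}
Suppose $[r-2]!\ne0$. Let $X\in\cP_s$ and $\mu\in\zz^s$, and let $\sigma$ be a sequence of $M$ non-negative integers with sum at most $r$. If $\sigma$ is regular then
\[
\Ext^j_B(X,\K_{(\mu,\sigma)})\cong\Ext^{j-\iota(\sigma)}_B(X,\K_{(\mu,\sigma^+)}).
\]
Otherwise the left hand side is zero.
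\end{lemma}

\begin{proof}
If $\sigma$ is not a partition, choose $p$ with $c=\sigma_{p+1}-\sigma_p\ge1$. If $c=1$ then $\sigma$ is not regular and~\eqref{eq:wall} applies. Otherwise $2\le c\le r$ and Lemma~\ref{lem:rankone}(ii) applies. It interchanges $\sigma_p-p$ with $\sigma_{p+1}-p-1$, keeps the entries non-negative, and lowers $\iota$ by one. We conclude by induction on $\iota(\sigma)$.
\end{proof}

Let $G'=G(M)$, with Borel subgroup $B'$ and natural module $E'$. The assignment $c_{hl}\mapsto c_{s+h,s+l}$ defines Hopf algebra maps $\K[B']\to\K[B]$ and, for every $i\ne s$, $\K[G']\to\K[P_i]$. Indeed, it preserves the defining relations. It preserves comultiplication because $c_{hl}=0$ in the target for $h\le s<l$. Finally, the image of the determinant is group-like and so invertible.

Thus a $B'$-module $Z$ gives a $B$-module $Z^\flat$, compatibly with tensor products and duals. If $Z$ is a $G'$-module then $Z^\flat$ extends to every $P_i$ with $i\neq s$. We need the following form of Kempf's theorem for a Levi factor.

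\begin{lemma}\label{lem:levi}
Let $X\in\cP_s$ and $\mu\in\zz^s$, and let $\kappa\in\zz^M$ be dominant. Then
\[
\Ext^*_B(X,\K_{(\mu,0)}\otimes\nabla(\kappa)^\flat)\cong\Ext^*_B(X,\K_{(\mu,\kappa)}).
\]
\end{lemma}

\begin{proof}
Replacing $X$ by $\K_{(-\mu,0)}\otimes X$, we may assume $\mu=0$. Write $\ind$ for $\ind_{B'}^{G'}$. Let $\mathcal C$ be the class of $\ind$-acyclic $B'$-modules $Z$ for which evaluation $\ind Z\to Z$ induces an isomorphism
\[
\Ext^*_B(X,(\ind Z)^\flat)\to\Ext^*_B(X,Z^\flat)
\]
for all $X\in\cP_s$. We must show that $\K_\kappa\in\mathcal C$.

The class $\mathcal C$ contains the trivial module. By (B) and~\eqref{eq:wall} it contains $\K_\nu$ whenever $\nu_{p+1}=\nu_p+1$ for some $p$. By the tensor identity and adjunction it is closed under tensoring on the left with $G'$-modules. Finally, if two terms of a short exact sequence of $\ind$-acyclic modules lie in $\mathcal C$, then so does the third, by the five lemma.

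Tensoring with a power of the determinant, we may assume that $\kappa$ is a non-zero partition. We use induction on its size and then on the dominance order. Let $d=\ell(\kappa)$ and $\bar\kappa=\kappa-(1^d)$. Then $\bigwedge^dE'\otimes\K_{\bar\kappa}\in\mathcal C$. The weights of this module are obtained by adding $1$ to $d$ distinct entries of $\bar\kappa$, and $\kappa$ occurs once. Each other weight $\nu$ is a partition below $\kappa$ or satisfies $\nu_{p+1}=\nu_p+1$ for some $p$, so $\K_\nu\in\mathcal C$. Since $\K_\kappa$ is $\ind$-acyclic by (B), it too lies in $\mathcal C$.
\end{proof}

We write $c^\kappa_{\beta,\gamma}$ for the Littlewood-Richardson coefficients.

\begin{proposition}\label{prop:remove}
Let $X\in\cP_s$ be polynomial, let $\mu\in\zz^s$, and let $\beta,\kappa$ be partitions with at most $M$ parts. Then
\[
\dim\Ext^j_B(X\otimes\Delta(\beta)^\flat,\K_{(\mu,\kappa)})\le\sum_\gamma c^\kappa_{\beta,\gamma}\dim\Ext^j_B(X,\K_{(\mu,\gamma)}),
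\]
where $\gamma$ runs over partitions. Equality holds if all $G'$-modules are semisimple.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:levi} and adjunction, the group on the left is
\[
\Ext^j_B\bigl(X,\K_{(\mu,0)}\otimes(\nabla(\kappa)\otimes\Delta(\beta)^*)^\flat\bigr).
\]
By (C), $\nabla(\kappa)\otimes\Delta(\beta)^*$ has a filtration by modules $\nabla(\gamma)$ with $\gamma\in\zz^M$ dominant. By Lemma~\ref{lem:levi}, such a section contributes $\Ext^j_B(X,\K_{(\mu,\gamma)})$. If $\gamma_M<0$ this is zero by~\eqref{eq:order}, since no weight of $X$ dominates $(\mu,\gamma)$. Otherwise $\gamma$ is a partition, and by characters $\nabla(\gamma)$ occurs $c^\kappa_{\beta,\gamma}$ times. The long exact sequences give the inequality, with equality if the filtration splits.
\end{proof}

\section{A vanishing theorem for flagged modules}

Put $N_k=n_1+\dots+n_k$ and $N_0=0$. Let $E_k$ be the span of the $e_h$ with $h>N_{k-1}$, so that $E=E_1\supset\dots\supset E_m$ is a flag of $B$-modules. For a partition $\beta$ let $\Delta_k(\beta)$ be the module $\Delta(\beta)^\flat$ formed with $s=N_{k-1}$. It is zero, by convention, if $\ell(\beta)>\dim E_k$.

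From now on $\alpha=(\alpha^{(1)},\dots,\alpha^{(m)})$ denotes any $m$-tuple of partitions of total size $r$. We do not require that $\ell(\alpha^{(k)})\le n_k$. We define the \emph{flagged module}
\[
Y_\alpha=\Delta_1(\alpha^{(1)})\otimes\dots\otimes\Delta_m(\alpha^{(m)}).
\]

Let $\lambda\in\Lambda$. A \emph{$\lambda$-sequence} is a sequence of partitions $\gamma^1,\dots,\gamma^{m+1}$ such that $\gamma^1=\gamma^{m+1}=\varnothing$ and, for $1\le k\le m$, the concatenation
\[
\sigma^k=(\lambda^{(k)},\gamma^{k+1})
\]
is regular and $\gamma^k\subseteq(\sigma^k)^+$. Here $\lambda^{(k)}$ keeps all its $n_k$ entries. It follows by descending induction that $\ell(\gamma^{k+1})\le N-N_k$, and we pad $\gamma^{k+1}$ with zeros to this length. The \emph{degree} of the sequence is $\sum_k\iota(\sigma^k)$. We put
\[
g_i(\alpha,\lambda)=\sum\ \prod_{k=1}^m c^{(\sigma^k)^+}_{\alpha^{(k)},\gamma^k},
\]
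where the sum is over the $\lambda$-sequences of degree $i$.

\begin{theorem}\label{thm:field}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item[(i)] We have $\dim\Hom_B(Y_\alpha,\K_\lambda)\le g_0(\alpha,\lambda)$.
\item[(ii)] If $\lambda$ is a multipartition then $\Ext^i_B(Y_\alpha,\K_\lambda)=0$ for $0<i<b(\lambda)$.
\item[(iii)] If $[r-2]!\ne0$ then $\dim\Ext^i_B(Y_\alpha,\K_\lambda)\le g_i(\alpha,\lambda)$ for all $i$. Equality holds if $\K$ has characteristic zero and $q$ is transcendental.
\end{enumerate}
\end{theorem}

\begin{proof}
If $Y_\alpha=0$ then all $g_i(\alpha,\lambda)$ vanish, so assume $Y_\alpha\ne0$. Let $Y_k$ be the product of the first $k$ factors of $Y_\alpha$, with $Y_0=\K$. Both $Y_{k-1}$ and $Y_k$ are polynomial and belong to $\cP_{N_{k-1}}$. For a sequence $\sigma$ of $N-N_{k-1}$ non-negative integers put
\[
d^j_k(\sigma)=\dim\Ext^j_B(Y_k,\K_{(\lambda^{(1)},\dots,\lambda^{(k-1)},\sigma)}).
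\]
We have to bound $d^i_m(\lambda^{(m)})$. For a partition $\kappa$, Proposition~\ref{prop:remove} gives
\begin{equation}\label{eq:rec}
d^j_k(\kappa)\le\sum_\gamma c^\kappa_{\alpha^{(k)},\gamma}\,d^j_{k-1}(\lambda^{(k-1)},\gamma)\quad(k\ge2),
\qquad d^j_1(\kappa)\le\delta_{j,0}\,\delta_{\kappa,\alpha^{(1)}}.
\end{equation}
For $k=1$ we have used that, by~\eqref{eq:order}, $\Ext^j_B(\K,\K_\gamma)$ vanishes for a partition $\gamma$ unless $\gamma=\varnothing$ and $j=0$. These inequalities are equalities in characteristic zero for transcendental $q$.

Part~(iii) follows by applying Lemma~\ref{lem:bott} and~\eqref{eq:rec} alternately, for $k=m,\dots,1$. For any $q$, Lemma~\ref{lem:rankone}(i) shows that $d^0_k(\sigma)=0$ unless $\sigma$ is a partition. Using this in place of Lemma~\ref{lem:bott} gives~(i).

For~(ii) we show, by induction on $k$, that $d^j_k(\kappa)=0$ whenever $0<j<b(\lambda)$ and $\kappa$ is a partition with $\kappa_1\le\lambda^{(k)}_1$. The case $k=1$ is in~\eqref{eq:rec}. Let $k\ge2$ and consider a partition $\gamma$ occurring in~\eqref{eq:rec}, so that $\gamma_1\le\lambda^{(k)}_1$. Write $a=a_{k-1}$ and $b=b_{k-1}$. There are three cases.

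If $\gamma_1\le a$ then $(\lambda^{(k-1)},\gamma)$ is a partition with first entry $\lambda^{(k-1)}_1$, and its term vanishes by induction. If $a<\gamma_1\le a+b$ then its term vanishes in all degrees, by Lemma~\ref{lem:string}. That lemma applies because $b\le n_{k-1}$ and $Y_{k-1}\in\cP_{N_{k-2}}$. If $\gamma_1>a+b$ then $\lambda^{(k)}_1>a+b$, and so $b\ge b(\lambda)>j$ by~\eqref{eq:b}. The term then vanishes by the first statement of Lemma~\ref{lem:string}.
\end{proof}

The following properties of the numbers $g_i$ will show that our results are sharp.

\begin{lemma}\label{lem:comb}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item[(i)] If some component of $\lambda$ is not regular then all $g_i(\alpha,\lambda)$ vanish. Otherwise $g_i(\alpha,\lambda)>0$ for $i=\sum_k\iota(\lambda^{(k)})$ and some $\alpha$. If $\lambda$ is not a multipartition then all $g_0(\alpha,\lambda)$ vanish.
\item[(ii)] If $\lambda$ is a multipartition and $b(\lambda)<\infty$ then $g_{b(\lambda)}(\alpha,\lambda)>0$ for some $\alpha$.
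\item[(iii)] If $\lambda$ is a multipartition then $g_0(\lambda,\lambda)=1$. Moreover, \eqref{eq:range} holds if and only if $b(\lambda)=\infty$ and $g_0(\alpha,\lambda)=0$ for all $\alpha\ne\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma^k\subseteq(\sigma^k)^+$, every $\lambda$-sequence contributes a positive term for some $\alpha$.

(i) An initial segment of a regular sequence is regular, and an initial segment of a partition is a partition. This gives the first and last statements. Appending zeros affects neither regularity nor $\iota$, so the sequence of empty partitions gives the second.

(ii) Choose $k$ at which the minimum in~\eqref{eq:b} is attained. Let $\gamma^{k+1}$ be the single row $(a_k+b_k+1)$, which is contained in $\lambda^{(k+1)}$, and let the other terms be empty. Among the numbers $\sigma^k_p-p$, the one with $p=n_k+1$ is larger than the preceding $b_k$ and smaller than any before those. So $\sigma^k$ is regular with $\iota(\sigma^k)=b_k$, and we have a $\lambda$-sequence of degree $b_k$.

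(iii) If a sequence contributes for $\alpha$ then $|\alpha^{(k)}|=|\lambda^{(k)}|+|\gamma^{k+1}|-|\gamma^k|$. So only the sequence of empty partitions contributes for $\alpha=\lambda$. It contributes $1$, and nothing for any other $\alpha$. In a sequence of degree zero each $\sigma^k$ is a partition, whence $\gamma^{k+1}_1\le\min(a_k,\lambda^{(k+1)}_1)$. Conversely, if this minimum is positive for some $k$, we may take $\gamma^{k+1}=(1)$ and the other terms empty. Hence $g_0(\alpha,\lambda)=0$ for all $\alpha\neq\lambda$ if and only if all these minima vanish.

It remains to compare, for each $k<m$, the inequality in~\eqref{eq:range} with the pair of conditions
\[
\min(a_k,\lambda_1^{(k+1)})=0,\qquad\lambda^{(k+1)}_1\le a_k+b_k.
\]
If $\lambda^{(k+1)}_1=0$ then all hold. Otherwise both the inequality and the pair force $a_k=0$. Then $b_k=n_k-\ell(\lambda^{(k)})$, and they are equivalent.
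\end{proof}

\section{Cyclotomic $q$-Schur algebras}

Let $R$ again be arbitrary. The Ariki-Koike algebra $\cH$ is generated by $\cH_0$ and an element $T_0$, subject to $\prod_{k=1}^m(T_0-Q_k)=0$ and the braid relations of type $B$. Put $L_1=T_0$ and $L_{p+1}=q^{-1}T_pL_pT_p$. The $L_p$ commute with each other. For $p\geq1$, the generator $T_p$ commutes with every polynomial in them that is symmetric in $L_p$ and $L_{p+1}$. The monomials in the $L_p$ with all exponents less than $m$ form a basis of $\cH$ as a left $\cH_0$-module~\cite{AK}.

For a weakly increasing word $c\in\{1,\dots,m\}^r$ we put
\[
u_c=\prod_{p=1}^r\ \prod_{k=c_p+1}^m(L_p-Q_k),\qquad F_c=E_{c_1}\otimes\dots\otimes E_{c_r}.
\]
If $\mu$ is an $m$-tuple of compositions of total size $r$, we write $u_\mu=u_c$, where $c$ has $|\mu^{(k)}|$ letters equal to $k$. We put $m_\mu=x_\mu u_\mu=u_\mu x_\mu$ and $M^\mu=m_\mu\cH$.

A \emph{semistandard $\alpha$-tableau} $\sS$ is an $m$-tuple of semistandard tableaux of shapes $\alpha^{(k)}$, the $k$th having entries in $\{N_{k-1}+1,\dots,N\}$. If it has content $\mu\in\Lambda$ then $\alpha\unrhd\mu$ in the dominance order on multicompositions. We recall the following from \cite[Theorems~3.26, 4.14, 5.16 and~6.6]{DJM}.

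\begin{enumerate}
\item[(D)] The elements $m_{\fs\ft}=T_{d(\fs)^{-1}}m_\alpha T_{d(\ft)}$, for standard $\alpha$-tableaux $\fs,\ft$, form a cellular basis of $\cH$. Here $d(\ft)$ is the permutation taking the row reading tableau $\ft^\alpha$ to $\ft$.
\item[(E)] The module $M^\mu$ has the basis $m_{\sS\ft}=y_\sS u_\alpha T_{d(\ft)}$, where $\sS$ is semistandard of content $\mu$ and $\ft$ is standard of the same shape $\alpha$. These elements are sums of disjoint sets of elements $m_{\fs\ft}$ of shape $\alpha$.
\item[(F)] Every homomorphism $M^\nu\to M^\mu$ is left multiplication by an element of $\cH$. The algebra $\cS$ has the semistandard cellular basis $\varphi_{\sS\sT}$, indexed by pairs of semistandard tableaux of the same shape.
\end{enumerate}

These statements need no condition on the $n_k$, since decreasing the $n_k$ replaces $\cS$ by an idempotent truncation.

For an upward closed set $I$ of shapes, let $\cH^I$ be the cell ideal spanned by the $m_{\fs\ft}$ with shape in $I$, and put $\cM^I=\bigoplus_\mu(M^\mu\cap\cH^I)$. The \emph{Specht module} $\Sp(\alpha)$ is the right cell module $(m_\alpha\cH+\cH^{\rhd\alpha})/\cH^{\rhd\alpha}$. The \emph{Weyl modules} $W_\alpha$ and $W^\alpha$ are the left and right cell modules of $\cS$. They are free of the same rank, and $W_\alpha$ may be realised as the span of the $m_{\sS\ft^\alpha}$ in $\cM/\cM^{\rhd\alpha}$.

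Put $X^\alpha=W^\alpha$ if $X=\cS$, and $X^\alpha=\Sp(\alpha)$ if $X=\cM$. In both cases the cell ideals give a bimodule filtration of $X$ with sections
\begin{equation}\label{eq:cell}
W_\alpha\otimes_RX^\alpha,
\end{equation}
one for each $\alpha$. All these constructions commute with base change.

We next describe the action of $S^-$ on $\cM$; compare~\cite{DR} and \cite[Section~4]{DJM}. We regard $\cM$ as a submodule of $\bigoplus_\mu x_\mu\cH=E^{\otimes r}\otimes_{\cH_0}\cH$.

\begin{lemma}\label{lem:flag}
We have $\cM=\sum_cF_cu_c\cH$, where $c$ runs over the weakly increasing words.
\end{lemma}

\begin{proof}
Each $m_\mu$ lies in the right hand side. For the converse we show that $e_ju_c\in\cM$ whenever $e_j\in F_c$, by induction on $\inv(j)$. If $j$ is weakly increasing of content $\mu$, then $e_j=x_\mu$ and $u_\mu$ divides $u_c$, so the claim holds.

Otherwise choose $p$ with $j_p>j_{p+1}$ and put $j'=js_p$. Let $c'$ be obtained from $c$ by replacing $c_p$ with $c_{p+1}$. Then $c'$ is weakly increasing and $e_{j'}\in F_{c'}$. Also $u_c=u_{c'}f$ for some $f\in\cH$, and $u_{c'}$ commutes with $T_p$. Hence
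\[
e_ju_c=q^{-1}e_{j'}T_pu_{c'}f=q^{-1}e_{j'}u_{c'}T_pf,
\]
which lies in $\cM$ by induction.
\end{proof}

Each $F_c$ is stable under $S^-$. Hence so is $\cM$, and we obtain an algebra map $S^-\to\cS$ taking $\xi_\mu$ to the projection onto $M^\mu$. It is injective, because $hu_\mu\ne0$ for $0\ne h\in\cH_0$.

\begin{proposition}\label{prop:weyl}
If $R$ is a field then $W_\alpha\cong Y_\alpha$ as $S^-$-modules.
\end{proposition}

\begin{proof}
We first recall the level one description of Weyl modules, see~\cite{D98} and the case $m=1$ of~\cite{DJM}. The module $\Delta_k(\beta)$ is a quotient of $D^\beta E_k$, and has as a basis the images of the $y_\sT$ with $\sT$ semistandard. The kernel is spanned by elements $vh$, where $v\in D^\gamma E_k$ for a partition $\gamma\rhd\beta$ and $h$ lies in the Hecke algebra of $\Sigma_{|\beta|}$.

Put $D=D^{\alpha^{(1)}}E_1\otimes\dots\otimes D^{\alpha^{(m)}}E_m$. By Lemma~\ref{lem:flag}, the rule $v\mapsto vu_\alpha$ defines an $S^-$-map $D\to\cM$. The kernel of $D\to Y_\alpha$ is spanned by elements $vh$ of the following form. The weight components of $v$ lie in $\cH_0x_\beta$, for an $m$-tuple of partitions $\beta\rhd\alpha$ with the same component sizes as $\alpha$. The element $h$ lies in the Hecke algebra of $\Sigma_{|\alpha^{(1)}|}\times\dots\times\Sigma_{|\alpha^{(m)}|}$.

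Now $h$ commutes with $u_\alpha=u_\beta$. So the components of $vhu_\alpha=vu_\beta h$ lie in $\cH m_\beta\cH\subseteq\cH^{\rhd\alpha}$. We obtain an $S^-$-map $Y_\alpha\to\cM/\cM^{\rhd\alpha}$. If $\sS=(\sS^1,\dots,\sS^m)$ is semistandard then $y_{\sS^1}\otimes\dots\otimes y_{\sS^m}$ is a power of $q$ times $y_\sS$, and $y_\sS u_\alpha=m_{\sS\ft^\alpha}$. Thus our map takes a basis of $Y_\alpha$ to a basis of $W_\alpha$.
\end{proof}

\section{Acyclicity over general coefficient rings}

We use the following standard fact about base change.

\begin{lemma}\label{lem:base}
Let $A$ be a Noetherian domain with field of fractions $\mathbb F$, and let $1\le b\le\infty$. Let $C$ be a bounded complex of finitely generated free $A$-modules in non-negative degrees. Suppose that
\[
\dim H_i(C\otimes\K)\le\dim H_i(C\otimes\mathbb F)
\]
for all $i<b$ and all residue fields $\K$ of $A$. Then $H_i(C)$ is projective for $i<b$. Moreover $H_i(C\otimes R)\cong H_i(C)\otimes R$ for $i\le b$ and every commutative $A$-algebra $R$.
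\end{lemma}

\begin{proof}
Suppose that $H_j(C)$ is projective for all $j<i$. Then $C$ is the direct sum of these homology modules, a contractible complex, and a complex of projective modules starting in degree $i$. By right exactness of the tensor product, $H_i$ commutes with base change. If $i<b$, Nakayama's lemma now shows that $H_i(C)$ is locally generated by as many elements as its rank. So it is locally free, and the induction continues.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $R$ be a non-zero commutative ring, $q$ a unit of $R$ and $Q_1,\dots,Q_m\in R$. Let $\lambda\in\Lambda$, and let $X$ be $\cS$ or $\cM$.
\begin{enumerate}
\item[(i)] If $\lambda$ is a multipartition then $\Tor^{S^-}_i(R_\lambda,X)=0$ for $0<i<b(\lambda)$. If moreover $b(\lambda)$ is finite then $\Tor^{S^-}_{b(\lambda)}(R_\lambda,X)\ne0$.
\item[(ii)] The right module $R_\lambda\otimes_{S^-}X$ has a filtration with sections $U_\alpha\otimes_RX^\alpha$, one for each $\alpha$, where $U_\alpha$ is a projective $R$-module of rank $g_0(\alpha,\lambda)$.
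\item[(iii)] If $[r-2]!$ is a unit then every $\Tor_i^{S^-}(R_\lambda,X)$ has such a filtration, with ranks $g_i(\alpha,\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Z=\zz[t,t^{-1},t_1,\dots,t_m]$, with field of fractions $\mathbb F$. We work over $\Z$ with parameters $t,t_1,\dots,t_m$, and obtain the objects over $R$ by specialising these to $q,Q_1,\dots,Q_m$. Let $0=X_0\subset X_1\subset\cdots$ be the filtration~\eqref{eq:cell}. Let $V$ be one of the $X_p$, one of the sections, or one of the $W_\alpha$. Then $C(\lambda,V)$ is a bounded complex of finitely generated free $\Z$-modules.

The left module $V$ is filtered by modules $W_\alpha$, with multiplicities $v_\alpha$, say. By Proposition~\ref{prop:weyl} and~\eqref{eq:dual}, for every field $\K$ over $\Z$ we have
\begin{equation}\label{eq:fibre}
\dim H_i(C(\lambda,V)\otimes\K)\le\sum_\alpha v_\alpha\dim\Ext^i_B(Y_\alpha,\K_\lambda).
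\end{equation}
Over $\mathbb F$ the algebra $\cH$ is semisimple~\cite{AK}. Hence so is $\cS$, and the filtration splits. By Theorem~\ref{thm:field}(iii) we get
\begin{equation}\label{eq:generic}
\dim H_i(C(\lambda,V)\otimes\mathbb F)=\sum_\alpha v_\alpha\, g_i(\alpha,\lambda).
\end{equation}
For $V=X$ the multiplicity $v_\alpha$ is the rank of $X^\alpha$. This is positive whenever some $g_i(\alpha,\lambda)$ is, since $Y_\alpha$ is then non-zero.

Comparing~\eqref{eq:fibre} with~\eqref{eq:generic} by means of Theorem~\ref{thm:field}, we see that Lemma~\ref{lem:base} applies to $C(\lambda,V)\otimes A$ in each part of the theorem. In~(i) we take $A=\Z$ and $b=b(\lambda)$. In~(ii) we take $A=\Z$ and $b=1$. In~(iii) we take $A=\Z[1/[r-2]!]$ and $b=\infty$. In each case $R$ is an $A$-algebra. Write $H_i(V)$ for the homology of $C(\lambda,V)\otimes A$.

In~(i), the module $H_i(X)$ is projective of rank zero for $0<i<b$, and the vanishing over $R$ follows by base change. Suppose that $b$ is finite. By~\eqref{eq:generic} and Lemma~\ref{lem:comb}(ii), the finitely generated module $H_b(X)$ has positive rank. So its fibre at every prime of $\Z$ is non-zero. Passing to a residue field of $R$, we see that $\Tor_b^{S^-}(R_\lambda,X\otimes R)=H_b(X)\otimes R$ is non-zero.

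For~(ii) and~(iii), let $i<b$. The connecting maps for $X_{p-1}\subset X_p$ vanish over $\mathbb F$. Those with target $H_i(X_{p-1})$ or $H_{i-1}(X_{p-1})$ therefore vanish over $A$, because these modules are projective. We get exact sequences
\[
0\to H_i(X_{p-1})\to H_i(X_p)\to H_i(W_\alpha)\otimes X^\alpha\to0
\]
of right modules. They split over $A$, and so remain exact over $R$. Finally $H_i(W_\alpha)$ is projective of rank $g_i(\alpha,\lambda)$, by~\eqref{eq:generic}.
\end{proof}

Let $S^+$ be the image of $S^-$ under the anti-automorphism $\varphi_{\sS\sT}\mapsto\varphi_{\sT\sS}$ of $\cS$. Applying this anti-automorphism gives the same results for $\Tor_i^{S^+}(\cS,R_\lambda)$, which is the form used in \cite[Theorem~8.4]{DSY}.

\begin{corollary}\label{cor:class}
Let $\lambda\in\Lambda$, and let $X$ be $\cS$ or $\cM$.
\begin{enumerate}
\item[(i)] Suppose that all components of $\lambda$ are regular. Then $\Tor_i^{S^-}(R_\lambda,X)=0$ for all $i>0$ if and only if $\lambda$ is a multipartition and $\lambda_1^{(k+1)}\le a_k+b_k$ for all $k<m$.
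\item[(ii)] If some component of $\lambda$ is not regular and $[r-2]!$ is a unit, then $\Tor_i^{S^-}(R_\lambda,X)=0$ for all $i\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:comb}(i), it remains only to treat~(i) when $\lambda$ is not a multipartition. Then $\Tor_0=0$. If the higher groups vanished, $C(\lambda,X)$ would be contractible, and so exact over a residue field of $R$. But the ranks of the differentials cannot increase under specialisation, so it would be exact over $\mathbb F$. This contradicts~\eqref{eq:generic} and Lemma~\ref{lem:comb}(i).
\end{proof}

\section{The Ariki-Koike algebra and resolutions of Specht modules}

Let $\lambda\in\Lambda$ be a multipartition. We have $C_0(\lambda,\cM)=M^\lambda$, and
\[
C_i(\lambda,\cM)=\bigoplus_{\lambda\lhd\nu^1\lhd\dots\lhd\nu^i}
\xi_\lambda J\xi_{\nu^1}\otimes\dots\otimes\xi_{\nu^{i-1}}J\xi_{\nu^i}\otimes M^{\nu^i}.
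\]
Here $\xi_\mu J\xi_\nu\subseteq\Hom_\cH(M^\nu,M^\mu)$, for $\mu\lhd\nu$, is free on the ascending tableaux of shape $\nu$ and content $\mu$. The complex $C(\lambda,\cS)$ has the same form, with the projective module $\xi_\nu\cS$ in place of $M^\nu$.

For $\nu\rhd\lambda$, both $M^\nu$ and $\xi_\nu\cS$ lie in the cell ideal spanned by the basis elements of shape $\rhd\lambda$. Hence the natural surjections $M^\lambda\to\Sp(\lambda)$ and $\xi_\lambda\cS\to W^\lambda$ are augmentations of these complexes. For $m=1$ the first is, after a change of sides, the Boltje-Maisch complex, by \cite[Section~9]{DSY}. The cell module $\Sp(\lambda)$ is there called a co-Specht module.

\begin{theorem}\label{thm:res}
Let $R$ be a non-zero commutative ring, $q$ a unit of $R$ and $Q_1,\dots,Q_m\in R$. For a multipartition $\lambda\in\Lambda$ the following are equivalent.
\begin{enumerate}
\item[(a)] $C(\lambda,\cS)\to W^\lambda\to0$ is a projective resolution.
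\item[(b)] $C(\lambda,\cM)\to\Sp(\lambda)\to0$ is exact.
\item[(c)] $n_k\ge\ell(\lambda^{(k)})+\lambda_1^{(k+1)}$ for all $1\le k<m$.
\end{enumerate}
In particular, every Specht module for $\cH$ has a finite resolution by direct sums of modules $M^\nu$, and these resolutions commute with base change.
\end{theorem}

\begin{proof}
Let $X$ be $\cS$ or $\cM$. By Theorem~\ref{thm:main}(i), the complex $C(\lambda,X)$ is exact in positive degrees if and only if $b(\lambda)=\infty$. The augmentation induces a surjection $R_\lambda\otimes_{S^-}X\to X^\lambda$. By Theorem~\ref{thm:main}(ii), its source is projective over $R$ of rank
\[
\sum_\alpha g_0(\alpha,\lambda)\operatorname{rank}X^\alpha .
\]
Since $g_0(\lambda,\lambda)=1$, the surjection is bijective if and only if $g_0(\alpha,\lambda)=0$ for all $\alpha\ne\lambda$. The equivalences now follow from Lemma~\ref{lem:comb}(iii). For the last statement take, for instance, all $n_k=r$.
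\end{proof}

\begin{remark}
Take $m=r=2$ and $\lambda=(\varnothing,(2))$. Theorem~\ref{thm:res} gives a resolution as soon as $n_1\ge2$. For $n_1=n_2=1$ we have $b(\lambda)=1$, and $C(\lambda,\cM)$ is
\[
0\to M^{(2,0)}\to M^{(1,1)}\oplus M^{(2,0)}\to M^{(0,2)}\to0,
\]
with terms of ranks $1$, $5$ and $4$. Here $g_0(\lambda,\lambda)=g_1(((1,1),\varnothing),\lambda)=1$, and the homology has rank one in each of the degrees $0$ and $1$.
\end{remark}

We finish with the reduction to level one. For an $m$-tuple $\mu$ of compositions write $\|\mu\|=(|\mu^{(1)}|,\dots,|\mu^{(m)}|)$. Note that $\mu\unrhd\nu$ implies $\|\mu\|\unrhd\|\nu\|$. Let $\lambda\in\Lambda$ be arbitrary and put $(r_1,\dots,r_m)=\|\lambda\|$. Let $V_k$ be the span of the $e_h$ with $N_{k-1}<h\le N_k$. We write $C^k$ for the level one complex $C(\lambda^{(k)},V_k^{\otimes r_k})$ formed over $S^-(n_k,r_k)$. If $r_k=0$ this is $R$ in degree zero.

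\begin{theorem}\label{thm:levelone}
Suppose that $n_k\ge r_k+r_{k+1}$ for all $k<m$. Then, for every $i$, the $R$-module $\Tor^{S^-}_i(R_\lambda,\cM)$ is a direct sum of $r!/(r_1!\cdots r_m!)$ copies of $H_i(C^1\otimes\dots\otimes C^m)$.
\end{theorem}

\begin{proof}
We first claim that, over any field, $\Ext_B^*(Y_\alpha,\K_\mu)=0$ whenever $\mu\in\Lambda$ and $\|\mu\|=\|\lambda\|\ne\|\alpha\|$. If $\mu$ is a multipartition then it satisfies~\eqref{eq:range}, and the claim follows from Theorem~\ref{thm:field}(i),(ii) and Lemma~\ref{lem:comb}(iii). Otherwise $\mu_i<\mu_{i+1}$ for some $i$ different from all the $N_k$. Then $Y_\alpha$ extends to $P_i$, and the claim follows from Lemma~\ref{lem:rankone}(i) by descending induction on the dominance order.

By Proposition~\ref{prop:weyl} and Lemma~\ref{lem:base}, the complex $C(\lambda,W_\alpha)$ is therefore exact over every ring when $\|\alpha\|\ne\|\lambda\|$. Let $I$ be the upward closed set of all $\alpha$ with $\|\alpha\|\rhd\|\lambda\|$. Then $C(\lambda,\cM^I)$ is exact, and we may replace $\cM$ by $\overline\cM=\cM/\cM^I$.

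Let $\mu\unrhd\lambda$. By (E), $\xi_\mu\overline\cM=0$ unless $\|\mu\|=\|\lambda\|$. In that case it has as a basis the $m_{\sS\ft}$ whose shape $\alpha$ satisfies $\|\alpha\|=\|\lambda\|$. The $k$th component of such an $\sS$ has all its entries in $\{N_{k-1}+1,\dots,N_k\}$. Hence $y_\sS$ lies in the Hecke algebra $\cH'$ of $\Sigma_{r_1}\times\dots\times\Sigma_{r_m}$, which centralises $u_\lambda=u_\alpha$. It follows that
\begin{equation}\label{eq:top}
x_\mu\cH_0\to\xi_\mu\overline\cM,\qquad y\mapsto u_\lambda y,
\end{equation}
is surjective. By Young's rule in each component, the target has rank
\[
\frac{r!}{r_1!\cdots r_m!}\ \prod_{k=1}^m\frac{r_k!}{\prod_p\mu^{(k)}_p!}=\frac{r!}{\mu_1!\cdots\mu_N!}.
\]
This is also the rank of the source, so~\eqref{eq:top} is bijective.

Let $e$ be the sum of the $\xi_\mu$ with $\|\mu\|=\|\lambda\|$. An ascending tableau whose shape and content both have these component sizes splits into $m$ ascending tableaux, one for each $V_k$. Thus
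\[
eS^-e\cong S^-(n_1,r_1)\otimes\dots\otimes S^-(n_m,r_m),
\]
and its basis elements act by left multiplication by elements of $\cH'$. They therefore commute with the maps~\eqref{eq:top}. So $C(\lambda,\overline\cM)$ is the bar complex of $eS^-e$ with coefficients in
\[
eE^{\otimes r}=(V_1^{\otimes r_1}\otimes\dots\otimes V_m^{\otimes r_m})\otimes_{\cH'}\cH_0 .
\]
The tensor product of the $m$ level one bar resolutions is also a projective resolution of $R_\lambda$ over $eS^-e$. Since $\cH_0$ is free of rank $r!/(r_1!\cdots r_m!)$ over $\cH'$, the result follows.
\end{proof}

\begin{remark}
Corollary~\ref{cor:class} decides acyclicity except when a component of $\lambda$ is not regular and $[r-2]!$ is not a unit. In that case the answer depends on the ring already for $m=1$ and $q=1$, as Griffith's results for $SL_3$ show~\cite{Gr}. We leave this case open. Theorem~\ref{thm:levelone} shows that, over a field and for $n_k\ge r$, the complex $C(\lambda,\cM)$ has no homology if and only if one of the level one complexes $C^k$ has none.
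\end{remark}

\end{document}
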